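\documentclass[12pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\W{\mathcal W}
\newcommand\Real{\operatorname{Re}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Long-time stability of large-amplitude\\ characteristic boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Combining resolvent bounds with an energy estimate about a moving monotone profile, we show that an Evans condition implies nonlinear asymptotic stability for every boundary layer of a one-dimensional parabolic system of conservation laws with strictly hyperbolic, stable end state. This removes the noncharacteristic assumption from the stability theorem of Yarahmadian and Zumbrun. The amplitude is arbitrary, no entropy or genuine nonlinearity is assumed, and the layer may approach its end state arbitrarily slowly. Initial and boundary perturbations need only be small in $H^1$. The Evans condition is also necessary for the estimates we obtain. Under this condition, layers of finite energy are stable in $H^1$, and an example shows that the others need not be.
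\end{abstract}

\section{Introduction}

When a wave speed of the outer flow vanishes, as at a sonic outflow boundary, a viscous boundary layer need no longer be exponentially localized. In this paper we study the stability of layers without excluding this \emph{characteristic} case. Specifically, let
\begin{equation}\label{profile}
u=\bar u(x),\qquad \lim_{x\to+\infty}\bar u(x)=u_+,
\end{equation}
be a stationary solution of
\begin{equation}\label{parabolic}
u_t+f(u)_x=(B(u)u_x)_x,\qquad x,t>0,\quad u\in\R^n .
\end{equation}
We ask whether the solution with data
\begin{equation}\label{data}
u(x,0)=\bar u(x)+g(x),\qquad u(0,t)=\bar u(0)+h(t)
\end{equation}
stays close to $\bar u$ and converges to it when $g$ and $h$ are small.

For noncharacteristic layers of arbitrary amplitude, Yarahmadian and Zumbrun \cite{YZ} proved that an Evans function condition implies nonlinear stability, with pointwise rates. They take $B$ constant and
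\begin{equation}\label{YZdata}
|g|\le E_0(1+x)^{-3/2},\qquad |h|\le E_0(1+t)^{-3/2},\qquad |h'|\le E_0(1+t)^{-1}.
\end{equation}
Their theorem was extended to quasilinear hyperbolic--parabolic systems in \cite{NZ1} and to several dimensions in \cite{NZ2,N}, always for noncharacteristic layers.

Long-time stability of characteristic layers has been proved by energy methods for scalar equations \cite{LMN} and gas dynamics \cite{KNZ}. For general systems, the closest result we know is that of Nakamura and Nishibata \cite{NN}. It allows partial viscosity, but requires small amplitude, a convex entropy, and genuine nonlinearity of the characteristic field. On the related small-viscosity problem see \cite{R,BS}, and on the occurrence of characteristic layers in gas dynamics see \cite{MZ,WWY}.

Here we show, for strictly parabolic systems, that the Evans condition implies nonlinear stability \emph{whether or not the layer is characteristic, at any amplitude and any order of degeneracy}. We also dispense with the weights in \eqref{YZdata} and with the constancy of $B$.

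\subsection{Equations and assumptions}
Put $A_+=df(u_+)$ and $B_+=B(u_+)$. We assume:
\medskip

(H0) \quad $f,B\in C^3$ near the closure of the range of $\bar u$.
\smallskip

(H1) \quad $\Real\sigma(B)>0$ there.
\smallskip

(H2) \quad The eigenvalues $a_1^+,\dots,a_n^+$ of $A_+$ are real and distinct.
\smallskip

(H3) \quad $\Real\sigma(-ikA_+-k^2B_+)\le-\theta k^2$ for all $k\in\R$ and some $\theta>0$.
\medskip

\noindent
These are the hypotheses of \cite{YZ}, less the requirements that all $a_j^+\ne0$ and that $\bar u$ be unique. The examples $n=1$, $B=1$, with $f=u^{2k}$ or $f=e^{-1/u^2}$, have layers decaying like $x^{-1/(2k-1)}$ or $(\log x)^{-1/2}$.

\subsection{The linearized equations and the Evans condition}
The linearized operator is
\[
Ly=(\bar By_x-\bar Ay)_x,\qquad \bar B=B(\bar u),\qquad
\bar Ay=df(\bar u)y-(dB(\bar u)y)\bar u_x,
\]
acting in $L^2(\R_+)$ with domain $H^2\cap H^1_0$. Let $\mathcal U_+$ be the span of the eigenvectors $r_j$ of $A_+$ with $a_j^+>0$, and let $n_+=\dim\mathcal U_+$. Call a function \emph{subexponential} if it is $O(e^{\gamma x})$ for every $\gamma>0$, and set
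\[
\mathcal S_0=\{y \text{ subexponential}:\ \bar By'-\bar Ay\text{ is a constant vector in }\mathcal U_+\}.
\]
Our stability criterion (D) has two parts.
\medskip

(D1) \quad $L$ has no eigenvalue $\lambda\ne0$ with $\Real\lambda\ge0$.
\smallskip

(D2) \quad No nonzero $y\in\mathcal S_0$ satisfies $y(0)=0$.
\medskip

\noindent
By Lemma \ref{det} below, $\dim\mathcal S_0=n$, and (D2) is the nonvanishing of an $n_+\times n_+$ determinant. It holds automatically if $n_+=0$.

For a noncharacteristic layer, the Evans function of \cite{YZ} at $\lambda=0$ is formed from the exponentially decaying solutions of $Ly=0$ and those tending to $r_j$ with $a_j^+>0$. These $n$ solutions span $\mathcal S_0$. In that case (D) is therefore exactly the condition of \cite{YZ}, that the Evans function have no zero in $\Real\lambda\ge0$.

\subsection{Nonlinear stability}
Write $\phi=u-\bar u$. We take $g,h\in H^1(\R_+)$ with $g(0)=h(0)$, and from now on put
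\[
E_0=\|g\|_{H^1}+\|h\|_{H^1}.
\]
A solution on $[0,T]$ means one for which $\phi$ lies in $\W_T=\W(0,T)$, where
\[
\W(s,T)=L^2(s,T;H^2)\cap H^1(s,T;L^2)\cap C([s,T];H^1).
\]

\begin{defi}\label{strong}
The layer $\bar u$ is \emph{strongly stable} if, for all data with $E_0$ sufficiently small, the solution is global and
\begin{equation}\label{stab}
\sup_{x,t}|\phi|\le\omega(E_0),\qquad
\|\phi\|_{L^2(0,\infty;H^1(0,R))}\le C_RE_0\quad\text{for every }R>0.
\end{equation}
Here $\omega$ and $C_R$ are independent of the data, and $\omega(s)\to0$ as $s\to0$.
\end{defi}

Our first main result characterizes this property.

\begin{theo}\label{main}
Assume (H0)--(H3). Then $\bar u$ is strongly stable if and only if (D) holds. In that case, for $E_0$ sufficiently small,
\[
\|u(\cdot,t)-\bar u\|_{L^\infty}\to0\qquad\text{as }t\to\infty .
\]
\end{theo}

The following consequence covers all data satisfying \eqref{YZdata} with small constant.

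\begin{cor}\label{rough}
Assume (H0)--(H3), (D), and $B$ constant. If $\|g\|_{L^2\cap L^\infty}+\|h\|_{H^1}$ is sufficiently small, with no compatibility condition, then the solution is global, remains uniformly close to $\bar u$, and converges to $\bar u$ in $L^\infty$.
\end{cor}

We say that $\bar u$ has \emph{finite energy} if $\bar u-u_+\in L^2$. This holds for noncharacteristic layers, and whenever the characteristic field is genuinely nonlinear or linearly degenerate (Remark \ref{GNL}). Our second main result concerns stability in the norm of the data.

\begin{theo}\label{energy}
(i) Assume (H0)--(H3) and (D). If $\bar u$ has finite energy and $E_0$ is sufficiently small, then
\[
\sup_{t\ge0}\|\phi(t)\|_{H^1}^2+\int_0^\infty\|\phi_x(t)\|_{L^2}^2\,dt\le CE_0^2,
\]
and $\phi(t)\to0$ in $L^r$ for $2<r\le\infty$.

(ii) Finite energy cannot be omitted. For
\begin{equation}\label{example}
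f(u)=(u_1^4+u_1u_2,\,-u_2),\qquad B=I,\qquad \bar u=(-(3x+3)^{-1/3},\,0),
\end{equation}
conditions (H0)--(H3) and (D) hold, but $\sup_t\|\phi(t)\|_{L^2}$ is unbounded on every ball $\{E_0\le\delta\}$.
\end{theo}

\subsection{Discussion and open problems}
Theorem \ref{energy}(ii) shows the main difficulty. Waves of the other families displace the slowly decaying tail of the layer, so an $L^2$ estimate about $\bar u$ cannot hold in general. We therefore let the tail move, as the monotone solution of a scalar equation driven by the characteristic component of the remaining perturbation. The driving term damps that component, and a logarithmic relative entropy controls the motion of the tail. Neither fact depends on the order of degeneracy. The resulting far-field estimate is then closed at the boundary by means of (D).

Several ingredients have antecedents. Shifts driven by the perturbation are used in $L^2$ shock theory \cite{KV}, and Serre \cite{S} showed that the $L^2$ distance to monotone functions is a Lyapunov functional for scalar laws. Our entropy is a free energy for the derivative of the tail, in the spirit of \cite{JKO}. The monotone weights for transverse fields follow Goodman \cite{Go}. The interaction functional is that of Glimm, as used by Bianchini and Bressan \cite{BB}, but applied to $L^2$ densities as in \cite{PV}.

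Distinctness in (H2) cannot simply be deleted for $H^1$ data. The complex equation $u_t+(u^2/2-u)_x=u_{xx}$ is a $2\times2$ system whose zero solution satisfies (H0), (H1), (H3) and (D). By \cite{PS} and a change of frame, it has solutions on $\R$ with $C_c^\infty$ data that blow up in finite time. Parabolic rescaling in the moving frame makes the data small in $H^1$. Translation then makes the trace at $x=0$ small in $H^1$, up to a time at which the solution has size one.

We obtain no decay rates, so our results do not replace the pointwise bounds of \cite{YZ,NZ1} for localized data. Rates for such data in the characteristic case, partial viscosity, and several dimensions are not treated here.

\section{The Evans condition}

We normalize so that $u_+=0$, $f(0)=0$, $A_+$ is diagonal, and $r_j$ is the standard basis. If some $a_j^+$ vanishes, we call its index $p$ and put $\beta=(B_+)_{pp}$. Otherwise all terms carrying the index $p$ are to be omitted. Let $\Pi$ be the coordinate projection with kernel $\mathcal U_+$. For $u$ near $0$, choose $P\in C^2$ with $P(0)=I$ and
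\[
P(u)\,df(u)\,P(u)^{-1}=\Lambda(u)=\operatorname{diag}(a_j(u)).
\]
We write $\|\cdot\|_r$ for the norm of $L^r_x$, and $\|\cdot\|$ for the $L^2$ norm in space and time, with $0<t<T$.

\subsection{The tail of the profile}
Since $\bar u$ converges, the stationary equation integrates to
\begin{equation}\label{ode}
B(\bar u)\bar u'=f(\bar u).
\end{equation}
The first lemma is essentially due to Majda and Pego \cite{MP}.

\begin{lem}\label{count}
We have $(B_+)_{jj}\ge\theta$ for all $j$. The matrix $B_+^{-1}A_+$ has exactly $n_+$ eigenvalues of positive real part. Its only possible imaginary eigenvalue is $0$, which is then simple.
\end{lem}

\begin{proof}
The eigenvalues in (H3) are $-ika_j^+-k^2(B_+)_{jj}+O(k^3)$, which gives the first claim. For real $s$, an eigenvalue $ik\neq0$ of $B_+^{-1}(A_+-s)$ would make $-iks$ an eigenvalue of $-ikA_+-k^2B_+$, contrary to (H3). Expanding $\det(A_+-s-\mu B_+)$ at $(s,\mu)=(a_j^+,0)$, we find a simple root $\mu\sim(a_j^+-s)/(B_+)_{jj}$. Thus one eigenvalue crosses from right to left as $s$ increases through $a_j^+$. For large $s$ all eigenvalues lie on the left, by (H1).
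\end{proof}

\begin{lem}\label{tail}
One of the following holds.

{\rm(E)} $|\bar u|+|\bar u'|\le Ce^{-\theta_1x}$ for some $\theta_1>0$.

{\rm(S)} There is an index $p$ with $a_p^+=0$ and, after possibly changing the sign of $u_p$, we have for large $x$
\[
\bar u=\Gamma(\bar z),\qquad \bar z'=G(\bar z)>0,\qquad \bar z(x)\uparrow0 .
\]
Here $\Gamma,G\in C^2([z_*,0])$ for some $z_*<0$, with $\Gamma(0)=0$, $\Gamma'(0)=r_p$, $G(0)=G'(0)=0$, and
\begin{equation}\label{inv}
f(\Gamma)=bG,\qquad b:=B(\Gamma)\Gamma'.
\end{equation}
Moreover $\kappa:=da_p(0)r_p\ge0$, and $\bar u\in L^2$ if and only if $\kappa>0$.

In both cases $a_p(\bar u)$ is square integrable near $+\infty$.
\end{lem}

\begin{proof}
If no $a_j^+$ vanishes, then $0$ is a hyperbolic rest point of \eqref{ode} and (E) holds. Otherwise we use the center manifold theorem \cite{Br}. It gives a locally invariant $C^2$ curve $\Gamma_0(z)$ tangent to $r_p$, parametrized by $z=u_p$, with flow $z'=G(z)$. Every solution tending to $0$ differs by $O(e^{-\theta_1x})$ from a solution on this curve. So $\xi=\bar u-\Gamma_0(\bar z)$ is $O(e^{-\theta_1x})$ for some solution $\bar z\to0$, and by \eqref{ode} the same is true of $\xi'$ and $\xi''$.

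If $\bar z\equiv0$ we have (E). Otherwise we may take $\bar z<0<\bar z'$. Since $(\log\bar z')'=G'(\bar z)\to0$,
\begin{equation}\label{subexp}
\log\bar z'(x)=o(x).
\end{equation}
Define $\Gamma(\bar z(x))=\bar u(x)$ and $\Gamma(0)=0$. The first two derivatives of $\Gamma-\Gamma_0$ are $\xi'/\bar z'$ and $(\xi''-G'(\bar z)\xi')/(\bar z')^2$. They tend to $0$ by \eqref{subexp}, so $\Gamma\in C^2$ up to $z=0$. Identity \eqref{inv} is \eqref{ode}. Its $p$th component gives
\[
G(z)=\frac{\kappa}{2\beta}z^2+O(|z|^3).
\]
Hence $\kappa\ge0$. If $\kappa>0$ then $|\bar z|\le C/x$, and if $\kappa=0$ then $|\bar z|\ge cx^{-1/2}$.

Differentiating \eqref{inv} and applying the $p$th row of $P(\Gamma)$ gives $|a_p(\Gamma)|\le C(|G'|+G)$. Let $M>\sup|G''|$. For small $z<0$ the point $z_1=z-G'(z)/M$ lies in $[2z,0]$, so
\[
0\le G(z_1)\le G(z)-G'(z)^2/2M .
\]
Therefore $a_p(\bar u)^2\le C\bar z'$, which is integrable.
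\end{proof}

\begin{rem}\label{GNL}
Genuine nonlinearity of the $p$th field excludes $\kappa=0$. If that field is linearly degenerate, its integral curve through $0$ consists of rest points of \eqref{ode}, so that $G\equiv0$ and (E) holds.
\end{rem}

\subsection{The determinant at $\lambda=0$}

\begin{lem}\label{det}
There are $\gamma_0\in(0,1]$ and an $n_+\times n$ matrix $\Psi(x)$ of rank $n_+$ with
\[
\Psi'=-\Psi\bar B^{-1}\bar A,\qquad |\Psi|\le Ce^{-2\gamma_0x}.
\]
Set $\mathcal M=\int_0^\infty\Psi\bar B^{-1}dx$. Then $\dim\mathcal S_0=n$, and (D2) holds if and only if $\det(\mathcal M|_{\mathcal U_+})\ne0$. In that case
\begin{equation}\label{coerce}
|c|\le C(|\Pi c|+|\mathcal Mc|),\qquad c\in\R^n .
\end{equation}
\end{lem}

\begin{proof}
We have $\bar B^{-1}\bar A\to B_+^{-1}A_+$. By Lemma \ref{count} and roughness of exponential dichotomies \cite{Co}, the system $y'=(\bar B^{-1}\bar A-\gamma)y$ has, for every small $\gamma>0$, a dichotomy on $\R_+$ with stable dimension $n-n_+$. The adjoint dichotomy provides $\Psi$.

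The solutions of $\bar By'-\bar Ay=0$ that are $O(e^{\gamma x})$ form nested spaces of the same dimension $n-n_+$. These spaces thus coincide, and consist of the subexponential solutions. By a dimension count, they are exactly the solutions with $\Psi y\equiv0$. For a constant $c$, the dichotomy gives a solution of $\bar By'-\bar Ay=c$ that is $O(e^{\gamma x})$. Those obtained for different $\gamma$ differ by subexponential functions, so all are subexponential. Hence $\dim\mathcal S_0=n$.

It also follows that a solution of $\bar By'-\bar Ay=c$ is subexponential if and only if $\Psi y\to0$. In view of
\begin{equation}\label{dual}
(\Psi y)'=\Psi\bar B^{-1}(\bar By'-\bar Ay),
\end{equation}
this means $\Psi(0)y(0)+\mathcal Mc=0$. The remaining assertions follow.
\end{proof}

\subsection{Resolvent and parabolic bounds}
Let $L_\gamma=e^{-\gamma x}Le^{\gamma x}$. Consider the property that $\lambda-L_\gamma$ is invertible with
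\begin{equation}\label{res}
|\lambda|\|y\|_2+\|y\|_{H^2}\le C\|(\lambda-L_\gamma)y\|_2 .
\end{equation}

\begin{lem}\label{resolvent}
(i) There is $\lambda_0>0$ such that \eqref{res} holds for $\gamma=0$ and $\Real\lambda\ge\lambda_0$.

(ii) Assume (D1). For each $r>0$ there are $C$ and $\gamma_r\in(0,\gamma_0]$ such that \eqref{res} holds for $0\le\gamma\le\gamma_r$, $\Real\lambda\ge0$, $|\lambda|\ge r$.
\end{lem}

\begin{proof}
Let $\Sigma(x)>0$ solve $\Sigma\bar B+\bar B^T\Sigma=I$. In the inner product weighted by $\Sigma$, the form of $-L$ on $H^1_0$ satisfies G\aa rding's inequality. So $L$ generates an analytic semigroup, which gives (i).

By (H3), the limit at $+\infty$ of the first-order eigenvalue system is hyperbolic on the connected set $\{\Real\lambda\ge0\}\setminus\{0\}$. There $\lambda-L$ is Fredholm, of index zero by (i), and hence invertible by (D1). Compactness and (i) give (ii) for $\gamma=0$. Finally, $L_\gamma-L$ is $O(\gamma)$ from $H^1$ to $L^2$.
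\end{proof}

If \eqref{res} holds on $\Real\lambda\ge\mu>0$, then Plancherel's theorem and a lifting of the initial value give the usual maximal regularity bound for $y_t=L_\gamma y+F$, $y|_{x=0}=0$:
\begin{equation}\label{maxreg}
\|e^{-\mu(t-s)}y\|_{\W(s,T)}\le C\big(\|y(s)\|_{H^1}+\|e^{-\mu(t-s)}F\|_{L^2(s,T;L^2)}\big),
\end{equation}
with $C$ independent of $s$ and $T$.

Using the Dirichlet heat semigroup, we lift the data by
\[
\ell=h(t)e^{-x}+e^{-t}e^{t\partial_x^2}\big(g-g(0)e^{-x}\big),\qquad \|\ell\|_{\W(0,\infty)}\le CE_0,
\]
and put $\tilde\ell=|\ell|+|\ell_x|+|\ell_{xx}|+|\ell_t|$. Define the flux $\mathcal J$ and its nonlinear part $\mathcal N$ by
\[
\mathcal J=B(u)u_x-f(u)=\bar B\phi_x-\bar A\phi+\mathcal N .
\]
For small $\phi$,
\begin{equation}\label{Nbd}
|\mathcal N|\le C|\phi|(|\phi|+|\phi_x|),\qquad
|\mathcal N_x|\le C|\phi|(|\phi|+|\phi_x|+|\phi_{xx}|)+C|\phi_x|^2 .
\end{equation}
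The function $V=\phi-\ell$ has zero initial and boundary data, and
\[
V_t-LV=F:=\mathcal N_x+(L-\partial_t)\ell .
\]

\begin{lem}\label{weighted}
Let $\phi\in\W_T$ be a solution with $|\phi|\le\delta$, where $\delta$ is sufficiently small. Let $\rho(x,t)>0$ be smooth and bounded, with $|\rho_t|+|\rho_x|+|\rho_{xx}|\le3\rho$. Then, with $C$ independent of $\rho$ and $T$,
\[
\|\rho F\|\le C\big(\delta\|\rho V\|_{\W_T}+\|\rho\tilde\ell\|\big),\qquad
\|\rho V\|_{\W_T}\le C\big(\|\rho\phi\|+\|\rho\tilde\ell\|\big).
\]
\end{lem}

\begin{proof}
On each unit interval $\rho$ is comparable to a constant, and $\|\phi_x\|_{L^4}^2\le C\|\phi\|_{L^\infty}\|\phi\|_{H^2}$. Summing over intervals and using \eqref{Nbd} gives the first bound. Next,
\[
(\partial_t-L+\lambda_0)(\rho V)=\rho F+O(\rho|V|+\rho|V_x|).
\]
Apply \eqref{maxreg} with $\mu=\lambda_0$ to $e^{\lambda_0t}\rho V$. The term $\rho V_x$ is absorbed by interpolation, and the term containing $\delta$ by smallness.
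\end{proof}

\section{Construction of the moving tail}\label{moving}

In case (E), put $\bar z(x)=-e^{-\theta_1x}$. In both cases let $R_0$ be large, to be fixed in Proposition \ref{far}, and set
\[
\eps=|\bar z(R_0)|,\qquad N(T)=E_0+\|\phi\|_{L^2(0,T;H^1(0,R_0+1))}.
\]
In Sections \ref{moving}--\ref{high} we consider a solution $\phi\in\W_T$ satisfying
\begin{equation}\label{boot}
|\phi|\le\delta,\qquad N(T)\le\delta,
\end{equation}
with $\delta\le\eps$. Constants never depend on $T$, $\delta$ or the solution. Until $R_0$ is fixed, those implied by $\lesssim$ and $O(\cdot)$ do not depend on $R_0$ either. Condition (D) is not used in Sections \ref{moving} and \ref{farsec}.

On $x\ge R_0$ we write $u=U+v$, with $U$ chosen as follows.

If $\bar u$ has finite energy, put $K=0$, $Z=\bar z$, $U=\bar u$ and $q=0$.

Otherwise we are in case (S) with $\kappa=0$. We put $K=1$, $U=\Gamma(Z)$ and $q=Z_x-G(Z)$, where $Z$ solves
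\begin{equation}\label{Zeq}
Z_t=\beta q_x+v_pZ_x,\qquad Z(R_0,t)=-\eps,\qquad Z(x,0)=\bar z(x).
\end{equation}
Since $v_p=u_p-\Gamma_p(Z)$ and $u$ is given, this is a scalar equation for $Z$.

In either case define
\[
m=Z_x,\qquad d=Z-\bar z,\qquad \Theta^2=K\int_0^T\!\!\int_{R_0}^\infty mv_p^2\,dx\,dt .
\]

\begin{lem}\label{Zlem}
The function $Z$ exists on $[0,T]$, with $d\in\W_T$, and
\begin{equation}\label{mbd}
-\eps\le Z<0,\qquad 0<m(x,t)\lesssim|\bar z(x)|+\sup|d|\lesssim\eps .
\end{equation}
If $K=1$, then
\begin{equation}\label{entropy}
\sup_t\big\|\sqrt m-\sqrt{G(Z)}\big\|_2+\|m^{-1/2}q_x\|+\|m^{-1/2}Z_t\|\lesssim\Theta .
\end{equation}
\end{lem}

\begin{proof}
Only $K=1$ needs proof. Extend $\Gamma$ and $G$ to compactly supported $C^2$ functions. The equation is
\[
Z_t=\beta Z_{xx}+\alpha Z_x,\qquad \alpha=u_p-\Gamma_p(Z)-\beta G'(Z),
\]
with $\alpha$ bounded and Lipschitz in $Z$. For $d$ this is a semilinear heat equation whose nonlinearity is locally Lipschitz from $H^1$ to $L^2$ and has linear growth. It therefore has a unique solution in $\W_T$.

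The maximum principle gives $-\eps\le Z\le0$, so $|\alpha|,|v_p|\le1$. Regarding $v_p$ as given in \eqref{Zeq}, the function $\bar z(x+t)$ is a supersolution. Hence
\begin{equation}\label{barrier}
Z(x,t)\le\bar z(x+t)<0 .
\end{equation}
The local $W^{2,1}_4$ estimates up to the parabolic boundary \cite[Ch.~IV]{LSU}, with Sobolev embedding, show that $m$ is continuous. Since $|\bar z'|+|\bar z''|\lesssim|\bar z|$, they also give the upper bound in \eqref{mbd}.

As $\alpha$ is H\"older continuous, $Z$ is classical in the interior, and Hopf's lemma gives $m(R_0,t)>0$. Also $m(x,0)>0$, and $m$ is a weak solution of $m_t=(\beta m_x+\alpha m)_x$. The weak maximum principle and Harnack's inequality \cite{AS} give $m>0$.

Now put $\varrho=m/G(Z)$ and
\[
\mathcal H=m\log\varrho-m+G(Z)\ge\big(\sqrt m-\sqrt{G(Z)}\big)^2 .
\]
Then $\mathcal H=0$ at $t=0$, and
\[
\mathcal H_t=Z_{xt}\log\varrho+G'(Z)(1-\varrho)Z_t=(Z_t\log\varrho)_x-\frac{Z_tq_x}{m}.
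\]
Let $\xi(x)$ be a cutoff equal to $1$ for $x\le R$ and to $0$ for $x\ge2R$, with $|\xi'|\lesssim1/R$. Integrate the identity against $\xi^2$. There is no boundary term, because $Z(R_0,t)$ is constant. The computation is justified by smooth approximation in $W^{2,1}_4$, since $m$ and $G(Z)$ are bounded below on compact sets. Using $Z_t=\beta q_x+mv_p$ and Young's inequality, we obtain
\[
\sup_t\int\xi^2\mathcal H+\iint\xi^2\frac{q_x^2}{m}\lesssim\Theta^2+\iint(\xi')^2m\log^2\varrho .
\]
Here $m\log^2m$ is bounded and $\int m\,dx\le\eps$. By \eqref{subexp} and \eqref{barrier}, $\log G(Z)=o(R)$ uniformly for $x\le2R$, $t\le T$. So the last integral tends to $0$ as $R\to\infty$, and \eqref{entropy} follows.
\end{proof}

\begin{lem}\label{dlem}
For $x\ge R_0$,
\begin{gather}
\int_0^T\sup_{y\ge x}|q(y,t)|^2dt\lesssim\Theta^2\sup_t|Z(x,t)|,\label{qbd}\\
|d(x,t)|+|d_x(x,t)|\lesssim e^{C(x-R_0)}\|q(t)\|_\infty .\label{dloc}
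\end{gather}
If $\Theta\le1$, then for every $R\ge R_0$
\begin{equation}\label{dsup}
\|d(t)\|_\infty\le|\bar z(R)|+C_R\min\{\Theta,\|q(t)\|_\infty\}.
\end{equation}
In particular $\sup|d|\le\omega_0(\Theta)$, where $\omega_0$ is nondecreasing and $\omega_0(0+)=0$. Finally, if $\gamma>0$ and $\Theta$ is small depending on $\gamma$, then
\begin{equation}\label{dexp}
|d(x,t)|\le C_\gamma e^{\gamma x}\|q(t)\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
If $K=0$, then $d=q=0$. Let $K=1$. Since $m$ is integrable and $Z\to0$ as $x\to\infty$, the function $q$ tends to $0$ along a sequence. Hence
\[
q(y,t)^2\le\int_y^\infty m\,\int_y^\infty\frac{q_x^2}{m}=|Z(y,t)|\int_y^\infty\frac{q_x^2}m,
\]
which gives \eqref{qbd}. Next,
\begin{equation}\label{deq}
d_x=q+G(Z)-G(\bar z)=q+O(|\bar z|+\sup|d|)\,d,\qquad d(R_0,t)=0,
\end{equation}
and Gronwall's inequality gives \eqref{dloc}.

Factoring $q=(\sqrt m-\sqrt G)(\sqrt m+\sqrt G)$ and using \eqref{entropy}, we find $\|q(t)\|_1\lesssim\Theta(\eps^{1/2}+\Theta)$. So \eqref{deq} yields $|d|\le C_R\min\{\Theta,\|q(t)\|_\infty\}$ on $[R_0,R]$. For $x\ge R$, monotonicity gives $|d(x,t)|\le\max\{|Z(R,t)|,|\bar z(R)|\}$. This proves \eqref{dsup}, and we take $\omega_0(s)=\inf_R(|\bar z(R)|+C_Rs)$. The coefficient of $d$ in \eqref{deq} is now at most $\gamma$ in modulus for $x$ large and $\Theta$ small, which gives \eqref{dexp}.
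\end{proof}

\section{Far-field bounds}\label{farsec}

Let $\chi(x)=\chi_0(x-R_0)$, where $\chi_0$ is a fixed smooth cutoff equal to $0$ near $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define
\[
w=\chi P(U)v,
\]
extended by zero to $x\in\R$, and let $w^\perp=(w_j)_{j\ne p}$. We shall estimate
\[
Y^2=\sup_{t\le T}\|w(t)\|_2^2+\|w_x\|^2+\|m^{1/2}w\|^2+N^2,\qquad N=N(T).
\]
Put
\[
\varsigma=|Z|+m+|v|\lesssim\eps,\qquad \mathfrak b=(|v|+|v_x|)\mathbf 1_{[R_0,R_0+1]}.
\]
By \eqref{qbd} and \eqref{dloc}, $\|\mathfrak b\|\lesssim N+\eps^{1/2}\Theta$. On the other hand $\Theta\lesssim\|m^{1/2}w\|+\eps^{1/2}\|\mathfrak b\|$. For small $\eps$ it follows that
\begin{equation}\label{ThetaY}
\Theta\lesssim Y,\qquad\|\mathfrak b\|\lesssim N+\eps^{1/2}Y .
\end{equation}
We shall also use repeatedly that, for $x\ge R_0$,
\begin{equation}\label{poin}
|w(x,t)|^2\le(x-R_0)\|w_x(t)\|_2^2 .
\end{equation}

\subsection{The far-field equation}
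Let $Q(U,w)=P(U)\,[df(U+P(U)^{-1}w)-df(U)]\,P(U)^{-1}$.

\begin{lem}\label{weqlem}
With $\Lambda=\Lambda(U)$ and $Q=Q(U,w)$,
\begin{equation}\label{weq}
w_t+(\Lambda w)_x+Qw_x+Kmw_pr_p=B_+w_{xx}+H_x+m^{1/2}S+O(\mathfrak b),
\end{equation}
where
\begin{equation}\label{HS}
|H|\lesssim\varsigma|w_x|+m|w|+\mathfrak b,\qquad
\|S\|\lesssim Y,\qquad \|S_p\|\lesssim\eps^{1/2}Y+\|m^{1/2}w^\perp\|.
\end{equation}
\end{lem}

\begin{proof}
The residual $\mathcal R=U_t+(f(U)-B(U)U_x)_x$ vanishes if $K=0$. If $K=1$, then \eqref{inv} gives $B(U)U_x-f(U)=b(Z)q$, so
\begin{align*}
\mathcal R&=\Gamma'(Z)(\beta q_x+mv_p)-(b(Z)q)_x\\
&=mv_pr_p+(\beta-B_+)r_p\,q_x+O\big(|Z||q_x|+|Z|m|v|+m|q|\big).
\end{align*}
The $p$th component of $(\beta-B_+)r_p$ is zero.

In all cases $|U|\lesssim|Z|$, $|U_x|\lesssim m$ and $|U_t|\lesssim|q_x|+m|v|$. Subtracting the equations for $u$ and $U$ gives
\begin{multline*}
v_t+(df(U)v)_x+(df(u)-df(U))v_x\\
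=\big(B(u)v_x+(B(u)-B(U))U_x\big)_x-\mathcal R+O(m|v|^2).
\end{multline*}
Multiply by $P=P(U)=I+O(|Z|)$ and put $\tilde w=Pv$. The terms on the left become
\begin{align*}
Pv_t&=\tilde w_t+O(\varsigma|q_x|+\varsigma m|\tilde w|),\\
P(df(U)v)_x&=(\Lambda\tilde w)_x-P_xP^{-1}\Lambda\tilde w
=(\Lambda\tilde w)_x+O(m|\tilde w^\perp|+\varsigma m|\tilde w|),\\
P(df(u)-df(U))v_x&=Q(U,\tilde w)\tilde w_x+O(\varsigma m|\tilde w|).
\end{align*}
The second line uses $a_p(U)=O(|Z|)$. The viscous term becomes
\[
\big(B_+\tilde w_x+O(\varsigma|\tilde w_x|+m|\tilde w|)\big)_x+O(m|\tilde w_x|+m^2|\tilde w|).
\]
Multiplication by $\chi$ adds only errors $O(\mathfrak b)$. We obtain \eqref{weq} with
\begin{gather*}
|S|\lesssim m^{-1/2}|q_x|+S_0,\qquad |S_p|\lesssim\varsigma m^{-1/2}|q_x|+S_0,\\
S_0=m^{1/2}\big(|w^\perp|+\varsigma|w|+|w_x|+|q|\big).
\end{gather*}
Now use \eqref{mbd}, \eqref{entropy}, \eqref{qbd}, \eqref{ThetaY} and $\int m\,dx\le\eps$.
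\end{proof}

\subsection{Wave interactions}
Let $\mathcal I=\sum_{i\ne j}|w_iw_j|$. We claim that
\begin{equation}\label{cubic}
w_j(Qw_x)_j=\partial_x\Phi_j+O(\mathcal I|w_x|+m|w|^3),\qquad|\Phi_j|\lesssim|w|w_j^2,
\end{equation}
where
\[
\Phi_j=\int_0^{w_j}sQ_{jj}(U,sr_j)\,ds+\sum_{l\ne j}w_jQ_{jl}(U,w_jr_j)w_l .
\]
Indeed, replacing $Q(U,w)$ by $Q(U,w_jr_j)$ on the left of \eqref{cubic} costs $O(\mathcal I|w_x|)$. The claim then follows by differentiating $\Phi_j$, since $Q$ and $\partial_UQ$ are $O(|w|)$.

\begin{lem}\label{interaction}
Suppose that $\eps$ is small and $Y\le\eps$. Then
\begin{equation}\label{Ibd}
\|\mathcal I\|\lesssim(Y+\sup|w|)\,Y .
\end{equation}
Moreover, if $\vartheta(x,t)$ is bounded, $\vartheta_x\ge0$ is bounded, and $\vartheta_t\in L^2$, then
\begin{equation}\label{trans}
\iint\vartheta_x|w^\perp|^2\lesssim(\sup|\vartheta|+\sup\vartheta_x)Y^2+\iint|\vartheta_t||w|^2 .
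\end{equation}
\end{lem}

\begin{proof}
Put $W=B_+w_x+H$, so that $\|W\|\lesssim Y$. Multiply the $j$th equation of \eqref{weq} by $w_j$. By \eqref{ThetaY}, \eqref{poin}, \eqref{HS} and \eqref{cubic},
\begin{equation}\label{local}
\partial_t(w_j^2/2)+\partial_x\mathcal F_j=\mathcal E_j,
\end{equation}
where
\[
\mathcal F_j=\tfrac12(a_j^++O(\eps))w_j^2-w_jW_j,\qquad
\iint|\mathcal E_j|\lesssim Y^2+Y\|\mathcal I\|.
\]
For $i\ne j$, this gives
\[
\frac d{dt}\iint_{y<x}\frac{w_i^2(y)}2\frac{w_j^2(x)}2\,dy\,dx
=\frac12\int(w_i^2\mathcal F_j-w_j^2\mathcal F_i)\,dx
+O\big(Y^2(\|\mathcal E_i\|_1+\|\mathcal E_j\|_1)\big).
\]
The integrand on the right is
\[
\tfrac12(a_j^+-a_i^++O(\eps))w_i^2w_j^2+O(|w|\,\mathcal I\,|W|).
\]
Integrating in time and using (H2), we get
\[
\|\mathcal I\|^2\lesssim Y^4+Y^3\|\mathcal I\|+\sup|w|\,Y\|\mathcal I\|,
\]
whence \eqref{Ibd}. In particular $\iint|\mathcal E_j|\lesssim Y^2$.

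For $j\ne p$ we have $\operatorname{sgn}(a_j^+)\mathcal F_j\ge cw_j^2-C|W|^2$. Integrating \eqref{local} against $\vartheta$ gives \eqref{trans}.
\end{proof}

\subsection{The energy estimate}
Since $A_+$ and $B_+$ need not have a common symmetrizer, we use one that depends on frequency.

\begin{lem}\label{symm}
Let $y\in\W_T$ solve $y_t+A_+y_x-B_+y_{xx}=\mathcal G$ for $x\in\R$. Put $\mathcal D=\|y(0)\|_2^2+\|y_x\|\,\|\mathcal G\|_{L^2H^{-1}}$. Then, for $t\le T$ and each $j$,
\begin{align}
c\|y(t)\|_2^2+c\int_0^t\|y_x\|_2^2&\le\int_0^t\!\!\int y\cdot\mathcal G+C\mathcal D,\label{sym1}\\
0&\le\int_0^t\!\!\int y_j\mathcal G_j+C\mathcal D .\label{sym2}
\end{align}
\end{lem}

\begin{proof}
Let $M(k)=ikA_++k^2B_+$. For $|k|\le k_0$ small, (H2) provides an analytic matrix $X(k)$ with $X(0)=I$ such that $XMX^{-1}$ is diagonal. By (H3), its diagonal entries have real part at least $\theta k^2$. For these $k$ put
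\[
\Sigma=X^*X,\qquad \Sigma_j=X^*r_jr_j^TX .
\]
For $|k|>k_0$ put $\Sigma_j=0$, and let $\Sigma$ solve $\Sigma M+M^*\Sigma=k^2I$. In this range the matrices $M/k^2$ lie in a compact set of matrices with spectrum in $\Real\lambda\ge\theta$. Hence, for all $k$,
\[
c\le\Sigma\le C,\qquad\Real(\Sigma M)\ge ck^2,\qquad\Sigma_j\ge0,\qquad\Real(\Sigma_jM)\ge0,
\]
and
\[
|\Sigma-I|+|\Sigma_j-r_jr_j^T|\le C|k|(1+k^2)^{-1/2}.
\]
Pair the Fourier transform of the equation with $\Sigma\hat y$ or $\Sigma_j\hat y$, and integrate.
\end{proof}

\begin{prop}\label{far}
If $R_0$ is sufficiently large, and $\delta$ is sufficiently small depending on $R_0$, then \eqref{boot} implies $Y\le CN(T)$.
\end{prop}

\begin{proof}
Suppose first that $Y\le\eps$. By \eqref{entropy} and \eqref{ThetaY},
\begin{equation}\label{Ztw}
\iint|Z_t||w|^2\le\sup|w|\,\|m^{-1/2}Z_t\|\,\|m^{1/2}w\|\lesssim\sup|w|\,Y^2 .
\end{equation}
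So \eqref{trans} with $\vartheta=Z$ gives
\begin{equation}\label{perp}
\|m^{1/2}w^\perp\|^2\lesssim\eps Y^2 .
\end{equation}
In case (E), \eqref{poin} gives even $\|m^{1/2}w\|^2\lesssim\eps Y^2$.

We apply \eqref{sym1} to $w$, with
\begin{equation}\label{Gdef}
\mathcal G=-((\Lambda-A_+)w)_x-Qw_x-Kmw_pr_p+H_x+m^{1/2}S+O(\mathfrak b).
\end{equation}
By \eqref{ThetaY} and \eqref{HS}, $\|H\|+\|\mathcal G\|_{L^2H^{-1}}\lesssim\eps^{1/2}Y+N$. By \eqref{poin}, \eqref{HS} and \eqref{perp},
\[
\iint m^{1/2}|w\cdot S|+\iint\mathfrak b|w|\lesssim\eps^{1/2}Y^2+NY .
\]
By \eqref{cubic} and \eqref{Ibd}, the term $Qw_x$ contributes $O(\eps Y^2)$. Thus
\[
\int_0^t\!\!\int w\cdot\mathcal G
=-\int_0^t\!\!\int\Big(Kmw_p^2+\frac12\sum_j a_j(U)_x\,w_j^2\Big)+O(\eps^{1/2}Y^2+NY).
\]
In case (E) the explicit integral is $O(\eps Y^2)$. In case (S) we have $a_p(U)_x=(\kappa+O(\eps))m$, so by \eqref{perp} the explicit term equals
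\[
-(K+\kappa/2)\int_0^t\!\!\int mw_p^2+O(\eps Y^2),
\]
and $K+\kappa/2>0$ by our choice of $K$. In both cases we conclude that
\[
Y^2\lesssim\eps^{1/2}Y^2+NY .
\]
Fix $R_0$ so large that this implies $Y\le CN\le C\delta$. The quantity $Y$ is continuous in $T$, and is $O(E_0)$ at $T=0$. If $C\delta<\eps$, continuous induction therefore removes the assumption $Y\le\eps$.
\end{proof}

From now on $R_0$ is fixed.

\begin{cor}\label{farcor}
Under \eqref{boot} with $\delta$ small, $\sup|d|\le\omega_0(CN)$. If $0<\gamma\le1$ and $\delta$ is small depending on $\gamma$, then
\begin{equation}\label{expw}
\|e^{-\gamma x}V\|_{\W_T}\le C_\gamma N(T),\qquad
\|e^{-\gamma x}F\|\le C_\gamma(E_0+\delta N(T)).
\end{equation}
\end{cor}

\begin{proof}
The first claim follows from Lemma \ref{dlem} and $\Theta\lesssim N$. For $x\ge R_0+1$ we have
\begin{equation}\label{split}
|\phi|\lesssim|w|+|d| .
\end{equation}
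So \eqref{poin}, \eqref{qbd} and \eqref{dexp}, the last with $\gamma/2$, give $\|e^{-\gamma x}\phi\|\le C_\gamma N$. Now apply Lemma \ref{weighted}.
\end{proof}

\subsection{The incoming flux}
We next show that only a small fraction of what leaves the boundary region returns to it. Let $\zeta(x)=\chi_0(x/R-1)$, where $\chi_0$ is taken nondecreasing. Then $\psi_R=(\zeta^2)'$ is a probability density on $[R,2R]$, with $\psi_R\lesssim1/R$.

\begin{prop}\label{incoming}
There is a constant $C$ with the following property. For every $\eta>0$ there are $R$ and $\delta_\eta>0$ such that \eqref{boot} with $\delta\le\delta_\eta$ implies
\[
\Big\|\Pi\int\psi_R\,\mathcal J\,dx\Big\|_{L^2(0,T)}\le C\|g\|_2+\eta N(T).
\]
\end{prop}

\begin{proof}
Let $R>R_0+1$, so that $\mathfrak b=0$ for $x\ge R$, and put
\[
\nu=R^{-1}+Y+\sup|w|+\sup_{x\ge R,\,t\le T}\varsigma .
\]
By \eqref{mbd}, Proposition \ref{far} and Corollary \ref{farcor},
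\begin{equation}\label{nu}
\nu\lesssim R^{-1}+|\bar z(R)|+\delta+\omega_0(C\delta),\qquad
\sup|w|+\sup|d|\lesssim\delta+\omega_0(C\delta).
\end{equation}
Use \eqref{trans}, first with $\vartheta$ rising linearly from $0$ to $1$ on $[R,2R]$, and then, together with \eqref{Ztw}, with $\vartheta=\zeta\,(Z+\nu)$. This gives
\begin{equation}\label{two}
\int_0^T\!\!\int_R^{2R}|w^\perp|^2\lesssim RY^2,\qquad
\iint\zeta m|w^\perp|^2\lesssim\nu Y^2 .
\end{equation}
Also $\int_0^T\!\int_R^{2R}|w|^2\lesssim R^2Y^2$, by \eqref{poin}.

The function $y=\zeta w$ satisfies $\|y_x\|\lesssim Y$. It solves the equation of Lemma \ref{symm} with right side
\[
\zeta\mathcal G+\zeta'A_+w-B_+(2\zeta'w_x+\zeta''w),
\]
where $\mathcal G$ is given by \eqref{Gdef}. The first term is $O(\nu^{1/2}Y)$ in $L^2H^{-1}$. The second does not involve $w_p$, and so is $O(R^{-1/2}Y)$ in $L^2$. The third is $O(Y/R)$ in $L^2$.

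Fix $j$ with $a_j^+<0$, and pair the $j$th components of these three terms with $\zeta w_j$. The second gives $\frac12a_j^+\iint\psi_Rw_j^2$. The third gives $O(R^{-1/2}Y^2)$, by \eqref{two}. For the first, integration by parts and \eqref{cubic} yield
\begin{align*}
\Big|\iint\zeta^2w_j\mathcal G_j\Big|
&\lesssim\nu\iint\psi_Rw_j^2+\iint\zeta^2m(w_j^2+|w|^3)+\|\mathcal I\|Y\\
&\qquad+Y\|\zeta H\|+\|\zeta m^{1/2}w_j\|\,\|S\|\ \lesssim\ \nu^{1/2}Y^2,
\end{align*}
by \eqref{HS}, \eqref{Ibd} and \eqref{two}. Hence \eqref{sym2} gives
\begin{equation}\label{inbd}
\iint\psi_Rw_j^2\lesssim\|g\|_2^2+\nu^{1/2}Y^2\qquad(a_j^+<0).
\end{equation}

For $x\ge R$ we have
\[
\mathcal J=-P(U)^{-1}\Lambda w+O\big(|q|+|w_x|+m|w|+|w|^2\big),
\]
and therefore
\[
|\Pi\mathcal J|\lesssim\sum_{a_j^+<0}|w_j|+\nu|w^\perp|+|q|+|w_x|+m|w|
+\big(|a_p(\bar u)|+|d|+|w|\big)|w| .
\]
Average against $\psi_R$ and take the norm in $L^2(0,T)$. By \eqref{inbd}, \eqref{two} and \eqref{qbd}, the first five terms contribute $O(\|g\|_2+\nu^{1/4}Y)$. By \eqref{poin} and the Cauchy--Schwarz inequality, the last contributes at most
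\[
C\Big(\|a_p(\bar u)\|_{L^2(R,\infty)}+R^{1/2}(\sup|d|+\sup|w|)\Big)Y .
\]
In view of Lemma \ref{tail}, \eqref{nu} and $Y\le CN$, it suffices to choose first $R$ large and then $\delta$ small.
\end{proof}

\section{Low-frequency bounds}

Condition (D2) controls the solution near the boundary in terms of its time derivative.

\begin{prop}\label{low}
Assume (D2). There is $C_1$ such that \eqref{boot} with $\delta$ small implies
\[
N(T)\le C_1\big(E_0+\|e^{-\gamma_0x}V_t\|\big).
\]
\end{prop}

\begin{proof}
Put $c=\bar BV_x-\bar AV$ and $l(t)=\|e^{-\gamma_0x}LV(t)\|_2$. Since $c_x=LV$,
\[
|c(x,t)-c(0,t)|\lesssim e^{\gamma_0x}\,l(t).
\]
As $V$ is bounded and vanishes at $x=0$, \eqref{dual} gives $\int_0^\infty\Psi\bar B^{-1}c\,dx=0$. Thus $|\mathcal Mc(0,t)|\lesssim l(t)$, and by \eqref{coerce}
\[
|c(0,t)|\le C\Big|\Pi\int\psi_R\,c\,dx\Big|+C_R\,l(t),
\]
with $C$ independent of $R$. Solving the ODE $\bar BV_x-\bar AV=c$, $V(0,t)=0$, we obtain a bound of the same form for $\|V(t)\|_{H^1(0,R_0+1)}$.

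By \eqref{Nbd} and \eqref{expw}, the $L^2$ norm of $c-\mathcal J$ on $[R,2R]\times[0,T]$ is at most $C_R(E_0+\delta N)$. Using Proposition \ref{incoming}, the equation $LV=V_t-F$, and \eqref{expw}, we get
\[
N\le(C\eta+C_R\delta)N+C_R\big(E_0+\|e^{-\gamma_0x}V_t\|\big).
\]
Choose $\eta$ small, which fixes $R$, and then $\delta$ small.
\end{proof}

\section{High-frequency bounds}\label{high}

Condition (D1) in turn controls the time derivative. Splitting in frequency is not causal, so we lose a time interval of fixed length, which we then recover by a bound on the growth rate.

\begin{lem}\label{highlem}
Assume (D1).

(i) For each $\eta>0$ there are $T_0$ and $C$ such that, if $T\ge T_0$ and \eqref{boot} holds with $\delta$ small depending on $\eta$, then
\[
\|e^{-\gamma_0x}V_t\|_{L^2(0,T-T_0;L^2)}\le\eta N(T)+CE_0 .
\]

(ii) For each $\mu>0$ there is $C_\mu$ such that, if \eqref{boot} holds with $\delta$ small depending on $\mu$, then
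\[
N(T)\le C_\mu e^{\mu(T-s)}\big(N(s)+\delta N(T)\big),\qquad0\le s\le T .
\]
\end{lem}

\begin{proof}
(i) Let $\xi(t)=\min\{1,(T-t)/T_0\}$, and extend $y=\xi V$ by zero outside $[0,T]$. Since $y$ vanishes at $t=0$ and $t=T$, we have $y\in H^1(\R;L^2)$ and
\[
y_t-Ly=(\xi F+\xi'V)\mathbf 1_{[0,T]}.
\]
Take the Fourier transform in $t$, with dual variable $\tau$. By \eqref{expw}, the frequencies $|\tau|\le r$ contribute at most $CrN(T)$ to the $L^2$ norm of $e^{-\gamma_0x}y_t$. For $|\tau|\ge r$, apply Lemma \ref{resolvent}(ii) to $e^{-\gamma_rx}\hat y$. Since $\gamma_r\le\gamma_0$, these frequencies contribute at most
\[
C_r\|e^{-\gamma_rx}(\xi F+\xi'V)\|\le C_r'\big(E_0+(\delta+T_0^{-1})N(T)\big).
\]
Choose $r$ small, and then $T_0$ large and $\delta$ small.

(ii) By Lemma \ref{resolvent}(ii) with $r=\mu$, we may apply \eqref{maxreg} to $e^{-\gamma_\mu x}V$ on $[s,T]$. The initial term is bounded by \eqref{expw} on $[0,s]$, and the source by \eqref{expw} on $[0,T]$. Since $E_0\le N(s)$, the claim follows.
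\end{proof}

\begin{prop}\label{apriori}
Assume (D). There are $\delta>0$ and $C$ such that \eqref{boot} implies $N(T)\le CE_0$.
\end{prop}

\begin{proof}
Put $N(t)=E_0$ for $t<0$. Proposition \ref{low} and Lemma \ref{highlem}(i), with $\eta=1/(2C_1)$, give
\[
N(t-T_0)\le\tfrac12N(t)+CE_0,\qquad t\le T .
\]
Hence $N(T-kT_0)\le2^{-k}N(T)+2CE_0$ for every integer $k\ge1$. Apply Lemma \ref{highlem}(ii) with $e^{\mu T_0}=\sqrt2$ and $s=\max\{T-kT_0,0\}$. We obtain
\[
N(T)\le C_\mu2^{k/2}\big((2^{-k}+\delta)N(T)+2CE_0\big).
\]
Choose $k$ large and then $\delta$ small.
\end{proof}

\section{Nonlinear analysis}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Stability.} Assume (D), and fix a small $\delta$ as in Proposition \ref{apriori}. As long as \eqref{boot} holds, we have
\[
N+Y+\Theta\le CE_0,\qquad\sup|d|\le\omega_0(CE_0).
\]
Lemma \ref{weighted} with $\rho=e^{t-T}\operatorname{sech}(x-x_0)$ gives, for each $x_0\ge0$,
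\begin{equation}\label{ptwise}
|V(x_0,T)|^2\lesssim\int_0^Te^{2(t-T)}\Big(\|\operatorname{sech}(\cdot-x_0)\phi(t)\|_2^2+\|\tilde\ell(t)\|_2^2\Big)dt .
\end{equation}
By \eqref{split} and the definition of $N$, it follows that
\begin{equation}\label{supbd}
\sup|\phi|\le C(E_0+\sup|d|)\le C\big(E_0+\omega_0(CE_0)\big)=:\omega(E_0).
\end{equation}
For $E_0$ small, both bounds in \eqref{boot} thus hold with $\delta/2$. By local existence and continuation (Appendix \ref{app}), the solution is global and these estimates hold for all $T$. The second bound of \eqref{stab} follows from \eqref{expw} with $\gamma=1$.

\emph{Convergence.} By \eqref{split} and \eqref{dsup}, for every $R\ge R_0$,
\[
\|\phi(t)\|_\infty\lesssim|\bar z(R)|+\|\phi(t)\|_{H^1(0,R_0+1)}+C_R\|q(t)\|_\infty+\|w(t)\|_\infty .
\]
The second and third terms belong to $L^2(0,\infty)$. The last belongs to $L^4(0,\infty)$, since $\|w\|_\infty^2\le\|w\|_2\|w_x\|_2$. Also $\|\ell(t)\|_\infty\to0$. Hence \eqref{ptwise} gives $\limsup_{T\to\infty}\|\phi(T)\|_\infty\lesssim|\bar z(R)|$, and we let $R\to\infty$.

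\emph{Necessity of (D1).} Assume strong stability, and suppose that $Ly=\lambda y$ with $y\ne0$ and $\Real\lambda\ge0$. Take $h=0$ and $g=s\Real y$. By Lemma \ref{weighted} and Gronwall's inequality, $\phi/s$ is bounded in each $\W_T$ as $s\to0$, and $\mathcal N_x/s\to0$ in $L^2$. So $\phi/s$ converges weakly to $\Real(e^{\lambda t}y)$. By \eqref{stab}, this limit lies in $L^2(0,\infty;H^1(0,1))$. The same holds for the imaginary part. Thus $y=0$ on $(0,1)$, and $y\equiv0$ by uniqueness for ODE, a contradiction.

\emph{Necessity of (D2).} Fix $h_0\in\R^n$ and a real $k\in C_c^\infty(0,1)$ with $\int k^2=1$. Take $g=0$ and $h(t)=sk(st)h_0$. By \eqref{stab}, $N(\infty)\lesssim E_0\lesssim s^{1/2}$, and \eqref{boot} holds for all $T$ with $\delta\to0$ as $s\to0$. The results of Section \ref{farsec}, which do not use (D), therefore apply. Set
\[
y_s(x)=\int_0^\infty\phi(x,t)k(st)\,dt,\qquad c_s(x)=\int_0^\infty\mathcal J(x,t)k(st)\,dt .
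\]
Then $y_s(0)=h_0$. Since $k(s\,\cdot)$ has $L^2$ norm $s^{-1/2}$, \eqref{expw} gives
\[
\limsup_{s\to0}\|e^{-\gamma x}y_s\|_{H^1}<\infty\qquad\text{for every }\gamma\in(0,1].
\]
Along a subsequence, $y_s$ converges weakly in $H^1$ on bounded intervals to a subexponential function $y$ with $y(0)=h_0$. By \eqref{Nbd} and $\mathcal J_x=\phi_t$, we have in $L^2$ on bounded intervals
\[
c_s-(\bar By_s'-\bar Ay_s)\to0,\qquad c_s'=-s\int_0^\infty\phi\,k'(st)\,dt\to0 .
\]
So $\bar By'-\bar Ay$ is a constant $c$. Proposition \ref{incoming} gives $|\Pi c|\lesssim\eta$ for every $\eta>0$, whence $y\in\mathcal S_0$. Thus $y\mapsto y(0)$ maps $\mathcal S_0$ onto $\R^n$. As $\dim\mathcal S_0=n$, this map is injective, which is (D2).
\end{proof}

\begin{rem}
One may take $\omega(s)=Cs$ if $K=0$, or if $G$ is monotone near $0$, as for a zero of finite order. In the latter case \eqref{deq} gives $|d|\le\|q\|_1\lesssim E_0$.
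\end{rem}

\begin{proof}[Proof of Theorem \ref{energy}]
(i) Here $K=0$, so $d=0$ and $\phi=P(\bar u)^{-1}w$ for $x\ge R_0+1$. The bounds $Y\le CE_0$ and \eqref{supbd} give $\sup_t\|\phi\|_2+\|\phi_x\|\le CE_0$. Lemma \ref{weighted} with $\rho=e^{t-T}$ gives the uniform $H^1$ bound. Convergence in $L^r$ follows by interpolation.

(ii) For \eqref{example} we have $A_+=\operatorname{diag}(0,-1)$, so (H0)--(H3) hold and (D2) is vacuous. Let $Ly=\lambda y$ with $\Real\lambda\ge0$. Then $\Real\lambda\,\|y_2\|_2^2=-\|y_2'\|_2^2$, so $y_2=0$. Next,
\[
\Real\lambda\,\|y_1\|_2^2=-\|y_1'\|_2^2-2\int(\bar u_1^3)'|y_1|^2,
\]
so $y_1=0$. This proves (D1).

Fix a small $s>0$ and $0\le k\in C_c^\infty(0,1)$, $k\not\equiv0$. For $R\ge1$ let
\[
g=\big(0,\,sR^{-1}k(x/R^2)\big),\qquad u_2(x,t)=(e^{t\partial_x^2}g_2)(x+t),\qquad h=(0,\,u_2(0,t)),
\]
where the heat semigroup is now that of the whole line. Then $u_2$ is the second component of the solution. The quantity $|h|+|h'|$ is $O(s/R)$, with an extra factor $e^{-ct}$ for $t\ge2R^2$. Hence $E_0\le Cs$ uniformly in $R$. Also $Ru_2(Rx,R^2t)\to sk(t)$ locally uniformly as $R\to\infty$.

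Suppose that $\sup_t\|\phi\|_2$ were bounded uniformly in $R$. Take $0\le\psi\in C_c^\infty(1,2)$, $\psi\not\equiv0$, and integrate
\[
\partial_t\phi_1+\big(u_1^4-\bar u_1^4+u_2\phi_1\big)_x-\partial_x^2\phi_1=-(u_2\bar u_1)_x
\]
against $\psi(x/R)$ over $0<t<R^2$. The right side gives
\[
R^{2/3}\Big(-s\int k\,dt\int(3x)^{-4/3}\psi\,dx+o(1)\Big).
\]

We claim that the left side gives $O(R^{1/2})$. Since $\phi$ and $w$ are bounded in $L^2_x$, so is $d$. Monotonicity of $Z$ bounds $|Z|$ on $[R,2R]$ by its mean on $[R/2,R]$, and so $|d|\lesssim R^{-1/3}$ on $[R,2R]$. On this interval, by \eqref{split},
\[
|u_1^4-\bar u_1^4+u_2\phi_1|\lesssim R^{-1}(|\phi|+|d|)+|w|^4 .
\]
The claim now follows from
\[
\int_R^{2R}(|\phi|+|d|)\,dx\lesssim R^{1/2},\qquad
\int_0^{R^2}\!\!\int|w|^4\le\int_0^{R^2}\|w\|_2^3\|w_x\|_2\,dt\lesssim R .
\]
For large $R$ this is a contradiction.
\end{proof}

\appendix
\section{Existence and smoothness of solutions}\label{app}

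\textbf{Local existence and continuation.} A function $y\in\W_T$ with $y(\cdot,0)=0$ satisfies $\sup|y|\le CT^{1/4}\|y\|_{\W_T}$. Let $\phi^1,\phi^2$ have the same data, with $|\phi^i|\le\delta$ and $\|\phi^i\|_{\W_T}\le M$. For $T\le1$, the interpolation inequality used in Lemma \ref{weighted} gives
\[
\|\mathcal N(\phi^i)_x\|\le C\delta M,\qquad
\|\mathcal N(\phi^1)_x-\mathcal N(\phi^2)_x\|\le(C\delta+C_MT^{1/8})\|\phi^1-\phi^2\|_{\W_T}.
\]
For $\delta$ below a fixed threshold and $\|g\|_\infty\le\delta/2$, estimate \eqref{maxreg} and the contraction principle thus give a unique solution. Its time of existence depends only on $\delta$ and on a bound for $E_0$. While $\phi$ remains small in $L^\infty$, Lemma \ref{weighted} with $\rho=1$ and Gronwall's inequality give $\|\phi(t)\|_{H^1}\le Ce^{Ct}E_0$. So the solution continues for as long as it remains small in $L^\infty$.

\begin{proof}[Proof of Corollary \ref{rough}]
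For constant $B$, the function $y=\phi-h(t)e^{-x}$ solves
\[
y_t-By_{xx}=-\big(f(\bar u+\phi)-f(\bar u)\big)_x+(Bh-h')e^{-x},\qquad y|_{x=0}=0 .
\]
By odd reflection, the Dirichlet semigroup of $B\partial_x^2$ is bounded on $L^2\cap L^\infty$, and one derivative on either side costs a factor $t^{-1/2}$. The last source term contributes $O(\|h\|_{H^1})$ in $C([0,1];H^1)$. Picard iteration in the norm
\[
\sup_{0<t\le t_0}\big(\|y\|_{L^2\cap L^\infty}+t^{1/2}\|y_x\|_2\big)
\]
gives a solution of size $O(\|g\|_{L^2\cap L^\infty}+\|h\|_{H^1})$, with $t_0>0$ independent of the small data. Thus $\phi(t_0)$ is small in $H^1$ and $\phi(0,t_0)=h(t_0)$. Theorem \ref{main} applies from time $t_0$.
\end{proof}

\end{document}
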